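\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Integral weak Jacobi forms of weight zero and arbitrary lattice index}
\author{Claude}
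\date{Autonomous unpublished manuscript}

\begin{abstract}
Gritsenko described the $q^0$-terms of the weak Jacobi forms of weight $0$ with integral Fourier coefficients and showed that these forms make up a finitely generated ring. We extend both statements to any number $n$ of abelian variables. The ring of all such forms, of all lattice indices, is generated over $\Z$ by finitely many $GL_n(\Z)$-orbits. For every positive definite even lattice $L$ and every $t\ge Cn$, the $q^0$-terms in index $L(t)$ are exactly the integral Laurent polynomials satisfying three classical necessary conditions. A congruence modulo $2$ shows that the linear order of this bound is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Weak Jacobi forms of weight $0$ with integral Fourier coefficients occur as elliptic genera of Calabi--Yau manifolds and as the data of Borcherds products. In both cases the $q^0$-term has a meaning of its own: it gives the $\chi_y$-genus of the manifold and the first Fourier--Jacobi coefficient of the product. For one abelian variable the $\Z$-structure was found by Gritsenko \cite[Theorem 1.9]{G1}. The first part of that theorem amounts to saying that the $q^0$-terms in index $m$ are the symmetric integral polynomials $\sum_{|l|\le m}c(l)y^l$ with
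$$
6\sum l^2c(l)=m\sum c(l).
$$
The second part says that the ring of these forms has four generators over $\Z$.

We prove both parts for Jacobi forms in $n$ abelian variables, whose index is an integral symmetric matrix $B$ (Theorem \ref{main}). Finite generation holds with no hypothesis: \emph{for every $n$ the ring
$$
\bigoplus_{B\ge0}J^\Z_{0,B}
$$
is generated over $\Z$ by finitely many forms and their transforms under $GL_n(\Z)$.} For each single lattice the ring $\bigoplus_tJ^\Z_{0,tB}$ is finitely generated, in degrees bounded in terms of $n$ alone.

The $q^0$-term $\sum c(\ell)\zeta^\ell$ of a form of even index $B>0$ is symmetric, is carried by the Voronoi cell of $B$ with opposite faces identified, and satisfies
$$
12\sum c(\ell)\,\ell\otimes\ell=\Bigl(\sum c(\ell)\Bigr)B .
$$
We show that \emph{in index $tB$, $t\ge Cn$, there is no further relation and no further congruence}. Here $C$ is an absolute constant. One would like a bound on $t$ that does not depend on the rank, but there is none: in each rank there is a lattice for which the statement fails for all odd $t$ with $3\le t<(n-14)/6$.

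In rank one, Gritsenko's theorem was extended to all weights in \cite{G2}, \cite{GW}. The structure theorems in higher rank that we know of are over fields of characteristic zero and concern particular lattices. They treat Weyl invariant forms for root systems (\cite{W}, and \cite{S} for $E_8$), lattices of rank two \cite{WW1}, and Conway invariant forms of index at most three \cite{SW}. For certain root lattices the rational $q^0$-terms are described by means of the identity above in \cite{WW2}. These results are explicit, while we do not list generators or compute $C$. In particular, for $n=1$ the theorem of \cite{G1} remains more precise than ours.

We regard Jacobi forms as sections of vector bundles on modular curves over $\Z$, as in \cite{K}, \cite{LY}, \cite{BM}. The main point is that for sufficiently positive index these bundles have no negative summand in any characteristic. In \S2 we prove this for sums of squares and deduce finite generation. In \S3 the Cartier operator and the geometry of numbers give the range $t\ge Cn$. In \S4 we study special values and prove that the order of this range is sharp.

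\section{Weak Jacobi forms and their $q^0$-terms}

Let $L=\Z^n$, $n\ge1$, and $L^*=\operatorname{Hom}(L,\Z)$. An \emph{index} is an integral positive semidefinite symmetric bilinear form $B$ on $L$. We put $Q(x)=B(x,x)/2$ and $Bx=B(x,\cdot)\in L^*$. The index is \emph{even} if $Q(L)\subset\Z$. For $\ell\in L^*$ we write $\ell^2$ for the index $\ell\otimes\ell$. The inequality $B>B'$ means that $B-B'$ is positive definite. We use the variables $q=e^{2\pi i\tau}$ and $\zeta^\ell=e^{2\pi i\ell(z)}$.

\begin{definition}
A \emph{weak Jacobi form} of weight $k\in\Z$ and index $B$ is a holomorphic function on $\mathbb H\times(L\otimes\C)$ such that
\begin{align*}
\phi\Bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Bigr)&=(c\tau+d)^ke^{2\pi icQ(z)/(c\tau+d)}\phi(\tau,z),\\
\phi(\tau,z+\lambda\tau+\mu)&=(-1)^{B(\lambda,\lambda)+B(\mu,\mu)}q^{-Q(\lambda)}\zeta^{-B\lambda}\phi(\tau,z)
\end{align*}
for $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ and $\lambda,\mu\in L$, and
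$$
\phi=\sum_{m\ge0,\ \ell\in L^\bullet}c(m,\ell)q^m\zeta^\ell,\qquad
L^\bullet=\{\ell\in\tfrac12L^*\mid \ell(x)\equiv Q(x)\bmod\Z\text{ for }x\in L\}.
$$
We denote by $J^\Z_{k,B}$ the module of forms with integral coefficients and by $J^\Z_{k,B}(q)$ the submodule of forms with zero $q^0$-term.
\end{definition}

For even $B$ we have $L^\bullet=L^*$. The index $m$ of \cite{EZ} and \cite{G1} corresponds to $n=1$, $B=2m$.

\begin{example}\label{basic}
The function
$$
\varphi(\tau,z)=\frac{\vartheta(\tau,z)}{\eta(\tau)^3}
=(\zeta^{1/2}-\zeta^{-1/2})\prod_{m\ge1}\frac{(1-q^m\zeta)(1-q^m\zeta^{-1})}{(1-q^m)^2}
$$
gives forms $\varphi(\ell):=\varphi(\tau,\ell(z))\in J^\Z_{-1,\ell^2}$. Restricting the Jacobi theta series of the lattice $E_8$ to a sublattice $A_2$, we get for $u,v\in L^*$ a form
$$
\Theta(u,v)\in J^\Z_{4,\;u^2+v^2+(u+v)^2}.
$$
It is even in $z$, and equals the Eisenstein series $E_4$ where $u(z)=v(z)=0$.
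\end{example}

Let $B>0$. For $\ell\in L^*\otimes\R$ put
$$
m_B(\ell)=\max_{x\in L}\bigl(\ell(x)-Q(x)\bigr),\qquad \Vor(B)=\{\ell\mid m_B(\ell)=0\}.
$$
The polytope $\Vor(B)$ is the Voronoi cell of the lattice $BL$. Its translates by $BL$ are the domains of linearity of the convex function $m_B$, and $m_B(\ell+Bx)=m_B(\ell)+\ell(x)+Q(x)$. By the second functional equation, every weak Jacobi form is a $\C[[q]]$-linear combination of the series
\begin{equation}\label{theta}
\theta_\gamma=\sum_{\ell\in\gamma}\pm\, q^{m_B(\ell)}\zeta^\ell,\qquad\gamma\in L^\bullet/BL .
\end{equation}
The signs at $\ell$ and $\ell+Bx$ differ by $(-1)^{B(x,x)}$. For even $B$ we take all signs to be $+$.

\begin{definition}
Let $B>0$ be even. A Laurent polynomial $P=\sum_{\ell\in L^*}c(\ell)\zeta^\ell$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $c(-\ell)=c(\ell)$;
\item[(b)] $c(\ell)=0$ outside $\Vor(B)$, and $c(\ell)=c(\ell')$ if $\ell,\ell'\in\Vor(B)$ and $\ell-\ell'\in BL$;
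\item[(c)] $12\sum c(\ell)\ell^2=P(1)B$, where $P(1)=\sum c(\ell)$.
\end{itemize}
The module of admissible polynomials with integral coefficients is denoted by $\Adm(B)$.
\end{definition}

The next lemma is known; see \cite[Lemma 1.10]{G1} and \cite[Proposition 2.6]{G3}.

\begin{lemma}\label{necessary}
The $q^0$-term of a weak Jacobi form $\phi$ of weight $0$ and even index $B>0$ is admissible.
\end{lemma}

\begin{proof}
Condition (a) comes from $-1\in SL_2(\Z)$, and (b) from \eqref{theta}. The quadratic Taylor coefficients at $z=0$ of $\exp\bigl(\frac{\pi^2}3E_2(\tau)Q(z)\bigr)\phi$ are modular forms of weight $2$, hence zero. Their constant terms give (c).
\end{proof}

We measure the size of $B>0$ by
$$
d(B)=\min_{0\ne K\subset L}\det(B|_K)^{1/\rk K},
$$
where $K$ runs over the sublattices and $\det$ is the Gram determinant. This number is monotone and homogeneous in $B$. For an index $B>0$ we have $d(tB)\ge t$.

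\begin{theorem}\label{main}
{\bf 1.} There is an absolute constant $C$ with the following property. If $B>0$ is an even index of rank $n$ and $d(B)\ge Cn$, then the $q^0$-term gives an isomorphism
\begin{equation}\label{iso}
J^\Z_{0,B}/J^\Z_{0,B}(q)\cong\Adm(B).
\end{equation}
In particular \eqref{iso} holds for the index $tB$, for every even $B>0$ and all $t\ge Cn$.

{\bf 2.} Let $\sigma$ be a cone spanned by finitely many indices on $\Z^n$. Then the rings
$$
\bigoplus_{B\in\sigma}J^\Z_{0,B}\qquad\text{and}\qquad\bigoplus_{k\ge0,\ B\in\sigma}J^\Z_{k,B}
$$
are finitely generated over $\Z$. The corresponding sums over all indices on $\Z^n$ are generated by finitely many $GL_n(\Z)$-orbits.

{\bf 3.} For every $n$ there is an even $B>0$ of rank $n$ such that \eqref{iso} fails for $tB$ whenever $t$ is odd and $3\le t<(n-14)/6$.
\end{theorem}

Part 2 is proved in \S2, part 1 in \S3 and part 3 in \S4.

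\section{Vector bundles of Jacobi forms and finite generation}

\subsection{Jacobi forms over $\Z$}
Let $\cM$ be the stack over $\Z$ of stable one-pointed curves of genus one and $\omega$ its Hodge bundle \cite{DR}. Let $\cE\to\cM$ be the smooth locus of the universal curve, with zero section $e$. Then
$$
\pi\colon X=\cE\otimes L\longrightarrow\cM
$$
is a smooth group scheme with geometrically connected fibres. Its fibre at the cusp is a torus. Each $\ell\in L^*$ defines a homomorphism $\ell\colon X\to\cE$.

The squares of the coordinates $z_a$ and of the differences $z_a-z_b$, $a<b$, form a basis of the group of integral symmetric forms. We call it the standard basis. If $B=\sum c_i\ell_i^2$ in this basis, put
$$
\cL_B=\bigotimes_i\ell_i^*\bigl(\cO(e)\otimes\omega\bigr)^{c_i},\qquad V_B=\pi_*\cL_B .
$$
The line bundle $\cL_B$ is symmetric and is trivialized along the zero section. By the theorem of the cube, $\cL_{\ell^2}=\ell^*(\cO(e)\otimes\omega)$ for every $\ell$. We identify the canonical section of $\cO(e)$ with $\varphi$; this fixes the Fourier expansions of sections of all $\cL_B$. The involution $z\mapsto-z$ of $V_B$ is denoted by $\iota$.

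For $B>0$ the bundle $\cL_B$ is ample on the abelian fibres. If $B$ is degenerate, then $\cL_B$ and the Jacobi forms of index $B$ come from $L/\ker B$, and statements about positive definite indices will be applied to this quotient.

\begin{lemma}\label{model}
Let $B>0$. The sheaf $V_B$ is a vector bundle of rank $\det B$, and its formation commutes with reduction modulo primes and with flat base change. On the Tate curve over $\Z[[q]]$ it has the basis \eqref{theta}. Moreover $H^0(\cM,V_B\otimes\omega^k)=J^\Z_{k,B}$.
\end{lemma}

\begin{proof}
Away from the cusp the first assertion holds because an ample bundle on an abelian variety has no higher cohomology \cite[\S16]{M}.

Let $\Lambda=\Z[[q]]$ or $\F_p[[q]]$. Over the fraction field of $\Lambda$, Fourier expansion identifies the sections of $\cL_B$ with the span of the $\theta_\gamma$ \cite[Chapter II, \S\S4--5]{FC}. The ring $\Lambda$ is factorial, and the part of $X_\Lambda$ over any prime divisor is integral. By Krull's intersection theorem, a section on $X_\Lambda$ is therefore divisible by a prime element of $\Lambda$ if and only if its expansion is. So the sections on $X_\Lambda$ form the module $\bigoplus\Lambda\theta_\gamma$. This gives the assertions at the cusp.

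Over $\C$ the sections of $V_B\otimes\omega^k$ are the weak Jacobi forms. The last assertion now follows from the $q$-expansion principle, since the fibres of $\cM$ over $\Z$ are geometrically integral.
\end{proof}

We shall use the modular curves $Y=X_1(N)$ over $\Z[1/N]$ for $N=5,6$. In both cases $Y\cong\mathbb P^1$, the map $Y\to\cM[1/N]$ is finite and flat of degree $24$, and $\omega$ pulls back to $\cO(1)$. There are four cusps. We keep the notation $V_B$ for the pull-back.

Let $p\nmid N$ and $\F=\overline\F_p$. We call $V_B$ \emph{nef modulo $p$} if its restriction to $Y_\F$ is a sum of line bundles of nonnegative degree. For this it suffices that its pull-back to a finite cover of $Y_\F$ be generically generated by global sections. If $V_B$ is nef modulo $p$, then $H^1(Y_\F,V_B)=0$, and $V_B$ is generated by global sections on $Y_{\Z_{(p)}}$.

We denote by $E$ the geometric generic fibre of $\cE$ over $Y_\F$ and put $A=E\otimes L$. The curve $E$ is ordinary, and after an extension of scalars it is the Tate curve.

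\subsection{Sums of squares}
The sections used in the next proof are products of the functions $\vartheta(z+\alpha)/\vartheta(\alpha)$, with $\alpha$ a torsion point, which underlie Hirzebruch's genera of higher level \cite{H}.

\begin{lemma}\label{squares}
Let $B=\ell_1^2+\dots+\ell_\kappa^2$, where any $\kappa-1$ of the $\ell_i$ generate $L^*$. Then $V_B$ is nef modulo every $p\nmid N$.
\end{lemma}

\begin{proof}
The $\ell_i$ embed $(L,B)$ primitively in the standard lattice $\Z^\kappa$. Let $(L',B')$ be the orthogonal complement. For $\alpha\in E\otimes L'\subset E^\kappa$ put
$$
\Phi(z,\alpha)=\prod_{i=1}^\kappa\varphi\bigl(\ell_i(z)+\alpha_i\bigr).
$$
This is a section of $\cL_B\boxtimes\cL_{B'}$ on $A\times(E\otimes L')$.

On the Tate curve write $\Phi=\sum h_{\gamma\gamma'}\theta_\gamma(z)\theta_{\gamma'}(\alpha)$. By the triple product identity, $h_{\gamma\gamma'}\ne0$ exactly when some vector of $(\Z+\frac12)^\kappa$ restricts to an element of $\gamma$ on $L$ and to an element of $\gamma'$ on $L'$. Since $L$ is primitive in a unimodular lattice, these pairs $(\gamma,\gamma')$ form the graph of a bijection. Thus $\Phi$ is a nondegenerate tensor. Hence the sections $\Phi(\cdot,\alpha)$ span $H^0(A,\cL_B)$ when $\alpha$ runs over any Zariski dense set.

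By hypothesis no coordinate vanishes identically on $L'$. So we get a basis of $H^0(A,\cL_B)$ from finitely many torsion points $\alpha$ with all $\alpha_i\ne0$, killed by an integer $m$ prime to $p$. Let $Y'\to Y_\F$ be a smooth finite cover over whose function field these points are defined, and put $s_\alpha=\Phi(\cdot,\alpha)/\Phi(0,\alpha)$.

Consider $s_\alpha$ as a rational section of $\cL_B$ on $X_{Y'}$. The group $\cE[m]$ is \'etale over $Y'$, so $\cE[m]\setminus e$ is closed in $\cE$. The horizontal part of the divisor of $s_\alpha$ lies in $\bigcup\ell_i^{-1}(\cE[m]\setminus e)$, and therefore does not meet the zero section. The vertical part is a combination of whole fibres, because the fibres are irreducible. It is zero, since $s_\alpha=1$ on the zero section. So the $s_\alpha$ are global sections of $V_B$ on $Y'$, and they generate it generically.
\end{proof}

\begin{lemma}\label{multiple}
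If $B>0$ is an index, then $rB$ satisfies the hypothesis of Lemma \ref{squares} for all sufficiently large integers $r$.
\end{lemma}

\begin{proof}
Subtract from $B$ a small positive rational multiple of the sum of the standard basis. The remainder is positive definite, hence a positive rational combination of squares. So for some $a\ge1$ the form $aB$ is a sum of squares in which every element of the standard basis occurs. Write $r=r_1a+r_0$ with $0\le r_0<a$, and expand $r_0B$ in the standard basis. For large $r_1$ we obtain a sum of squares equal to $rB$ in which each basis element occurs at least twice.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part 2}
We recall Voronoi's second decomposition (\cite{V}; see also \cite{N}). The positive semidefinite forms with rational kernel are covered by closed rational polyhedral cones, the \emph{Voronoi domains}. These fall into finitely many $GL_n(\Z)$-orbits, and a cone spanned by finitely many indices is covered by finitely many of them. Each domain has an $L$-periodic triangulation of $L\otimes\R$ with vertex set $L$ and the following property. For every $B$ in the domain, the function $\psi_B$ which is affine on the simplices and equal to $Q$ on $L$ is convex.

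On a domain, $\psi_B$ is linear in $B$. It is the largest convex function not exceeding $Q$ on $L$. So for $B>0$ Legendre duality gives
\begin{equation}\label{legendre}
\min_{\ell\in L^*\otimes\R}\bigl(m_B(\ell)+\ell(\lambda)\bigr)=-\psi_B(\lambda).
\end{equation}
For degenerate $B$ the same holds on $L/\ker B$.

It is enough to prove that $J_\sigma=\bigoplus_{k\ge0,\,B\in\sigma}J^\Z_{k,B}$ is finitely generated when $\sigma$ lies in one Voronoi domain. Indeed, the ring of weight $0$ is a quotient of $J_\sigma$. The argument is a form of Zariski's lemma on free linear systems.

Choose indices $B_1,\dots,B_r$ spanning $\sigma$. After replacing them by multiples we may assume the following.
\begin{itemize}
\item[(i)] Each $B_i$ is twice an index.
\item[(ii)] The barycentres of all faces of $\Vor(B_i)$ belong to $L^*$.
\item[(iii)] Each $V_{B_i}$ is generated by global sections on $X_1(5)$ and on $X_1(6)$.
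\end{itemize}
For (iii) we use Lemmas \ref{squares} and \ref{multiple}.

Choose finitely many generating sections $s$ as in (iii). Each is a section of $\cL_{B_i}$ on the finite flat cover $X_Y$ of $X[1/N]$. The $j$-th coefficient of its characteristic polynomial lies in $J^\Z_{0,jB_i}[1/N]$. Clear the powers of $N$ in the denominators, and let $S\subset J_\sigma$ be generated by the resulting forms together with $E_4$ and $\Delta$. We shall show that $J_\sigma$ is a finite $S$-module.

Take the function field of the pull-back of $X$ to $X_1(30)_\Q$, and adjoin independent variables recording the weight and the entries of the index. Call the result $K$. Generic trivializations of $\omega$ and of the $\cL_B$, multiplicative in $B$, embed $J_\sigma$ and all sections $s$ in $K$. The field $K$ is finitely generated, so the integral closure of $S$ in $K$ is finite over $S$. This closure is the intersection of the discrete valuation rings of $K$ containing $S$. Thus we must show that a discrete valuation $v$ which is nonnegative on $S$ is nonnegative on $J_\sigma$.

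Replace $K$ by a finite extension of its completion, with valuation ring $O$, over which the elliptic curve has good reduction or is a Tate curve. Evaluation at the tautological point $x\in X(K)$ maps each $V_B\otimes O$ to $K$. One of the numbers $N=5,6$ is a unit in $O$, and the $K$-point of $X_1(N)$ extends to an $O$-point. The corresponding sections $s$ are integral over $S[1/N]$. So by (iii), $v\ge0$ on $V_{B_i}\otimes O$. Also $v\ge0$ on $\omega\otimes O$, because $E_4$ and $\Delta$ have no common zero on $\cM$.

We claim that there is a linear function $\nu$ on $\sigma$ such that
\begin{equation}\label{nu}
\min v(V_B\otimes O)\ge\nu(B),\qquad\text{with equality for }B=B_i .
\end{equation}
The claim gives $\nu(B_i)\ge0$. Hence $\nu\ge0$ on $\sigma$, and $v\ge0$ on $J_\sigma$, as required.

In the case of good reduction, $x$ extends to an $O$-point. Let $\nu(B)$ be the valuation of a generator of $x^*\cL_B$. The inequality in \eqref{nu} is clear. The equality follows from (i), since the square of an ample bundle on an abelian variety has no base points.

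In the case of a Tate curve with parameter $q$, represent $x$ by $\zeta\in L\otimes K^\times$. We may assume that $\zeta$ is a square. The image of $\theta_\gamma$ in $K$ is $u_B\,\theta_\gamma(q,\zeta)$, where $u_B\in K^\times$ is multiplicative in $B$. Put
$$
\lambda=v(\zeta)/v(q),\qquad \nu(B)=v(u_B)-v(q)\psi_B(\lambda).
$$
The inequality in \eqref{nu} follows from \eqref{theta} and \eqref{legendre}. For $B=B_i$ the minimum in \eqref{legendre} is attained exactly on a face $F$ of the tiling by Voronoi cells. By (ii) the barycentre $\ell_0$ of $F$ lies in $L^*$. If $\ell_0+By\in F$ with $y\in L$, then the relative interior of the face $F+By$ meets $F$. So $F+By\subset F$, and $By=0$. Thus for $\gamma=\ell_0+BL$ exactly one term of $\theta_\gamma(q,\zeta)$ has the least possible valuation. This gives the equality and completes the proof. \qed

\begin{corollary}
For every $n$ there is a number $T(n)$ such that, for every index $B$ on $\Z^n$, the ring $\bigoplus_{t\ge0}J^\Z_{0,tB}$ is generated by finitely many forms with $t\le T(n)$. Its invariants under any finite group of isometries also form a finitely generated ring.
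\end{corollary}

\begin{proof}
We may assume that $B\neq0$ lies in one of finitely many Voronoi domains. Let $f_1,\dots,f_r$, of nonzero indices $B_1,\dots,B_r$, generate the ring of weight $0$ of this domain. Our ring is spanned by the monomials $\prod f_i^{a_i}$ coming from the integral points of the cone
$$
\bigl\{(a,t)\in\R_{\ge0}^{r+1}\mid \textstyle\sum a_iB_i=tB\bigr\}.
$$
By Cramer's rule every extremal ray contains an integral point with $0<t\le T_0$, where $T_0$ depends only on the $B_i$. By Carath\'eodory's theorem the monoid of integral points is generated by points with $t\le(r+1)T_0$. The last assertion is Noether's theorem.
\end{proof}

\section{Jacobi forms with a prescribed $q^0$-term}

\subsection{Short linear forms}
A Euclidean lattice is \emph{stable} if its determinant is $1$ and all its sublattices have determinant at least $1$. We use the following theorem: \emph{there is an absolute constant $c_0$ such that the covering radius $\rho$ of every stable lattice of rank $n$ satisfies}
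\begin{equation}\label{cover}
4\rho^2\le c_0n .
\end{equation}
Regev and Stephens-Davidowitz \cite[\S6]{RS} derived it from the slicing conjecture, which was proved by Klartag and Lehec \cite{KL}.

The next lemma combines \eqref{cover} with the barrier argument of Batson, Spielman and Srivastava \cite{BSS}. For related covering bounds see \cite{LRR}.

\begin{lemma}\label{short}
Let $B>0$ and $\delta=c_0/d(B)$. One can choose $\ell_1,\dots,\ell_\kappa\in L^*$ successively so that
$$
\ell_1^2+\dots+\ell_\kappa^2<2\delta(n+\kappa)B .
$$
At each step one may require either that $\ell_j$ lie in a given class modulo $2L^*$, or that it lie outside a given proper subgroup of $L^*$. The requirement may depend on the earlier choices.
\end{lemma}

\begin{proof}
Use real coordinates in which $B$ is the identity matrix. Let $M$ be a positive definite quadratic form on $L^*\otimes\R$ with eigenvalues $\mu_1\ge\dots\ge\mu_n$, and let $\rho_M$ be the covering radius of $(L^*,M)$. We first prove that
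\begin{equation}\label{ellipsoid}
4\rho_M^2\le\delta\tr M .
\end{equation}
Take the canonical filtration $0=\Lambda_0\subset\Lambda_1\subset\dots\subset L^*$ with respect to $M$ (see \cite{RS}). Its successive quotients are rescaled stable lattices, and the numbers $\det^{1/\rk}$ of these quotients increase. List these numbers as $a_1\ge\dots\ge a_n$, each repeated according to the rank. The square of the covering radius is subadditive along a filtration, so \eqref{cover} gives $4\rho_M^2\le c_0\sum a_j$.

Let $K\subset L$ be the annihilator of $\Lambda_i$ and let $j=\rk K$. Then
$$
a_1\cdots a_j=\det\nolimits_M(L^*/\Lambda_i)=\frac1{\det(M^{-1}|_K)}\le\frac{\mu_1\cdots\mu_j}{\det(B|_K)}\le\frac{\mu_1\cdots\mu_j}{d(B)^j}.
$$
Between two such values of $j$ the logarithm of the left side is linear in $j$, and that of the right side is concave. So the inequality between the two ends holds for all $j$. By the usual majorization inequality, $\sum a_j\le\sum\mu_j/d(B)$. This proves \eqref{ellipsoid}.

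The vectors of length at most $2\rho_M$ meet every class modulo $2L^*$. They also generate $L^*$, since they include the vectors defining the facets of the Voronoi cell. Hence for every $M$ either requirement can be met by some $\ell$ with $M(\ell)\le\delta\tr M$.

Put $S_j=\ell_1^2+\dots+\ell_j^2$ and $u_j=2\delta(n+j)$. We maintain the conditions
$$
S_j<u_j,\qquad \tr(u_j-S_j)^{-1}\le\frac1{2\delta},
$$
which hold for $j=0$. Given $S_j$, put $G=(u_{j+1}-S_j)^{-1}$. Then
$$
\tr G+2\delta\tr G^2\le\tr(u_j-S_j)^{-1}\le\frac1{2\delta}.
$$
So $M=G+G^2/(2\delta\tr G^2)$ has trace less than $1/\delta$, and we can choose $\ell=\ell_{j+1}$ with $M(\ell)<1$. Then $G(\ell)<1$, which means $S_{j+1}<u_{j+1}$. By the Sherman--Morrison formula,
$$
\tr(u_{j+1}-S_{j+1})^{-1}=\tr G+\frac{G^2(\ell)}{1-G(\ell)}\le\tr G+2\delta\tr G^2\le\frac1{2\delta}.
$$
This completes the induction.
\end{proof}

\begin{definition}
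An index $B$ is \emph{large} if for every prime $p$ there are $\ell_1,\dots,\ell_n\in L^*$, linearly independent modulo $p$, with $B>6\sum\ell_i^2$.
\end{definition}

Apply Lemma \ref{short} with $\kappa=n$ and the subgroups $pL^*+\Z\ell_1+\dots+\Z\ell_{j-1}$. We obtain
\begin{equation}\label{large}
d(B)\ge24c_0n\quad\Longrightarrow\quad B\text{ is large}.
\end{equation}

\subsection{Positivity in characteristic $p$}
We now descend from high multiples of an index to the index itself. The use of the trace of Frobenius to prove positivity of direct images is a known method; see for example \cite{P}.

\begin{proposition}\label{frobenius}
Let $\ell_1,\dots,\ell_n$ be independent modulo $p$ and let $B_0=\sum\ell_i^2$. If $B>B_0$, then $V_B$ is nef modulo $p$.
\end{proposition}

\begin{proof}
Let $r$ be a large power of $p$ and put $B_r=r(B-B_0)+B_0$. By Lemmas \ref{squares} and \ref{multiple}, $V_{B_r}$ is nef modulo $p$.

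We work over $Y_\F$. Since $\Omega^n_{X/Y}\cong\omega^n$, multiplication by $\prod\varphi(\ell_i)^{r-1}$ maps $\cL_{B_r}$ to
$$
\cL_{rB}\otimes\omega^{-n(r-1)}=\Omega^n_{X/Y}\otimes(\cL_B\otimes\omega^{-n})^r .
$$
Apply the iterated relative Cartier operator of the smooth map $\pi$ and take direct images. We obtain a homomorphism
$$
V_{B_r}\longrightarrow F^*V_B,
$$
where $F$ is the $r$-th power Frobenius of $Y_\F$. It suffices to show that this map is generically surjective.

The map $(\ell_1,\dots,\ell_n)\colon A\to E^n$ is an \'etale isogeny. So the divisors $D_i=\ker\ell_i$ are smooth and cross normally. For disjoint subsets $I,J\subset\{1,\dots,n\}$ put $A_I=\bigcap_{i\in I}D_i$ and $D_J=\sum_{j\in J}D_j$. Let $\Omega_I$ be the canonical bundle of $A_I$, and let $\cN=\cL_{B-B_0}$, which is ample. We show by induction on $|J|$ that the iterated Cartier operator
$$
H^0\bigl(A_I,\Omega_I(D_J)\otimes\cN^r\bigr)\longrightarrow H^0\bigl(A_I,\Omega_I(D_J)\otimes\cN\bigr)
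$$
is surjective. The case $I=\emptyset$, $J=\{1,\dots,n\}$ is the required statement.

The components of $A_I$ are translates of an ordinary abelian variety. Therefore $F_*\Omega_I\to\Omega_I$ is a split surjection, which settles the case $J=\emptyset$. For $j\in J$ the residue sequence
$$
0\to\Omega_I(D_{J\setminus j})\to\Omega_I(D_J)\to\Omega_{I\cup j}(D_{J\setminus j})\to0
$$
is compatible with the Cartier operator. After twisting by $\cN$ or $\cN^r$ its first term is ample, so the sequence is exact on global sections. This gives the induction step.
\end{proof}

\begin{lemma}\label{jets}
Let $B$ be large. Call $\beta\in L^*$ short if $B>6\beta^2$. Then $\cL_B$ has no base points on $A$. The sections of $\cL_B$ vanishing to order at least $3$ at the origin are spanned by the spaces
\begin{equation}\label{cubes}
\varphi(\beta_1)\varphi(\beta_2)\varphi(\beta_3)\,H^0\bigl(A,\cL_{B-\beta_1^2-\beta_2^2-\beta_3^2}\bigr),\qquad\beta_i\text{ short}.
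\end{equation}
\end{lemma}

\begin{proof}
Choose $\ell_1,\dots,\ell_n$ independent modulo $p$ with $B>6B_0$, where $B_0=\sum\ell_i^2$. Their common kernel $Z\subset A$ is finite and reduced. Let $B'>B_0$ be an index. All terms of the Koszul complex of the $\varphi(\ell_i)$, twisted by $\cL_{B'}$, are sums of ample bundles. Hence
\begin{equation}\label{koszul}
H^0(\cL_{B'})\Big/\sum_i\varphi(\ell_i)H^0(\cL_{B'-\ell_i^2})\cong H^0(\cL_{B'}|_Z).
\end{equation}
The same argument applies to translates of $\cL_{B'}$, so there are no base points.

Now let $B'>3B_0$. Let $U_j\subset H^0(\cL_{B'})$ be the span of the sections divisible by some monomial of degree $j$ in the $\varphi(\ell_i)$. For $j\le2$, \eqref{koszul} gives maps
$$
\bigoplus_{a_1+\dots+a_n=j}H^0\bigl(\cL_{B'-\sum a_i\ell_i^2}|_Z\bigr)\twoheadrightarrow U_j/U_{j+1}\to H^0\bigl(\cL_{B'}\otimes I_Z^j/I_Z^{j+1}\bigr).
$$
Their composite is an isomorphism, because the $\varphi(\ell_i)$ give local coordinates at every point of $Z$. Thus $H^0(\cL_{B'})/U_3$ is the full space of $2$-jets along $Z$.

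The short vectors generate $L^*$, because they do so modulo every prime. For $x\in Z\setminus0$ choose a short $\beta$ with $\beta(x)\ne0$. Since $B-3\beta^2>3B_0$, the space $\varphi(\beta)^3H^0(\cL_{B-3\beta^2})$ contains a section with any given $2$-jet at $x$ and zero $2$-jet at the other points of $Z$. Modulo such sections, a section of $\cL_B$ with zero $2$-jet at the origin has zero $2$-jet along all of $Z$. It then belongs to $U_3$, which is spanned by spaces \eqref{cubes}.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part 1}
Put $C=192c_0$. Fix a prime $p$ and let $R$ be the ring of Witt vectors of $\F$. Take $N=5$ if $p\ne5$ and $N=6$ if $p=5$. By Lemma \ref{necessary}, it suffices to show for each $p$ that every $P\in\Adm(B)\otimes R$ is the $q^0$-term of an element of $J^\Z_{0,B}\otimes R=H^0(\cM_R,V_B)$.

\smallskip
{\bf 1. The value at $z=0$.}
Let $b$ be the greatest common divisor of the entries of $B$, and let $g$ be the $p$-part of $(24,b)$. By (a) and (c), $24$ divides $bP(1)$. So $P(1)\in\frac{24}gR$.

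Since $g\le8$, the index $B/g$ is large by \eqref{large}. By Proposition \ref{frobenius} and Lemma \ref{jets} there is $s\in H^0(Y_R,V_{B/g})$ whose reduction does not vanish at the origin of $A$. The restriction of $s$ to the zero section is a function on $Y_R$, hence a constant. It is a unit, and we scale it to $1$.

Up to sign, the $g$-th coefficient of the characteristic polynomial of $s$ is an element of $J^\Z_{0,B}\otimes R$ with value
$$
\binom{24}g=\frac{24}g\binom{23}{g-1}
$$
at $z=0$. The last factor is prime to $p$: it is $1$ for $g=1$, odd for $g=2,4,8$, and $253$ for $g=3$. Subtracting a multiple of the $q^0$-term of this form, we may assume that $P(1)=0$.

Now all moments of $P$ of order at most $2$ vanish, by (a) and (c). Let $I$ be the augmentation ideal of $R[L^*]$. Since $R[L^*]/I^3$ is torsion free, $P\in I^3$.

\smallskip
{\bf 2. Lifting at the cusp.}
Let $V=V_B$ on $Y_R$. Let $W\subset V$ be the sheaf of sections with zero $2$-jet along the zero section, and let $W^+$ be its $\iota$-invariant part. Both are kernels of maps of vector bundles on a regular scheme of dimension two, so both are vector bundles.

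Fix a cusp $\infty$ of width one, with completed local ring $\Lambda=R[[q]]$. On $V\otimes\Lambda$ the $2$-jet is the reduction of the Fourier expansion modulo $I^3$. Choose $\ell_1,\dots,\ell_n$ independent modulo $p$ with $B>6\sum\ell_i^2$, and put $\xi_i=\zeta^{\ell_i}-1$. Then
$$
R[L^*]/I^3=R[\xi_1,\dots,\xi_n]/(\xi)^3,\qquad \iota\xi_i=-\xi_i+\xi_i^2 .
$$
Let $\ell$ be one of $0$, $\pm\ell_i$, $\pm(\ell_i+\ell_j)$. For $0\ne x\in L$ we have $|\ell(x)|\le2\sum_i\ell_i(x)^2<Q(x)$. So $\ell$ is interior to $\Vor(B)$, and the monomial $\zeta^\ell$ is the $q^0$-term of a series $\theta_\gamma$. These monomials span $R[L^*]/I^3$. By Nakayama's lemma \emph{the $2$-jet map on $V\otimes\Lambda$ is surjective}.

The jets of the $\iota$-invariant Laurent polynomials form the module $T$ with basis $1$, $\xi_i^2$, $2\xi_i\xi_j$ ($i<j$). It is spanned by $1$ and the jets of $\zeta^\ell+\zeta^{-\ell}$ for the vectors $\ell$ above. So the invariant part of $V\otimes\Lambda$ maps onto $T[[q]]$.

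By (a) and (b), $P$ is the $q^0$-term of an invariant element of $V\otimes\Lambda$. Its jet lies in $qT[[q]]$, so it can be removed by subtracting $q$ times another invariant element. Thus \emph{$P$ is the $q^0$-term of an element of $W^+\otimes\Lambda$}.

\smallskip
{\bf 3. Positivity of $W^+$ for odd $p$.}
We claim that, for every $p$,
\begin{equation}\label{claim}
W^+(-3)\text{ is generated by its sections over $Y_R$ at the generic point of }Y_\F .
\end{equation}
This can be checked over the localization $O=\Lambda_{(p)}$, whose residue field is $\F((q))$.

Since the jet map is surjective, $W\otimes\F((q))$ is the space of all sections in characteristic $p$ with zero $2$-jet. It is spanned by the spaces \eqref{cubes}. The indices occurring there exceed $B/2$, so their bundles are globally generated on $Y_R$ by Proposition \ref{frobenius}. Each factor $\varphi(\beta_i)$ has weight $-1$. Hence $W\otimes O$ is generated by global sections $s$ of $W(-3)$.

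The sections $s+\iota s$ generate $(1+\iota)(W\otimes O)$. For odd $p$ this module is $W^+\otimes O$, and \eqref{claim} follows.

\smallskip
{\bf 4. Positivity of $W^+$ for $p=2$.}
Let $H\subset L/2L$ be the radical of the alternating form $B$ modulo $2$. The map $x\mapsto\gamma_x=Bx/2$ identifies $H$ with the $2$-torsion of $L^*/BL$. Let $a_x=q^{x/2}$ be the corresponding $2$-torsion point of $A$.

Take an invariant element $\phi=\sum h_\gamma\theta_\gamma$ of $V\otimes O$. At $\zeta=q^{-x/2}$ its terms with exponents $\ell$ and $Bx-\ell$ are equal, so only $\ell=Bx/2$ contributes modulo $2$. Therefore
\begin{equation}\label{parity}
\phi\bmod2\text{ vanishes at }a_x\quad\Longleftrightarrow\quad h_{\gamma_x}\in2O\qquad(x\in H).
\end{equation}
In particular $h_0\in2O$ if $\phi\in W^+\otimes O$. Consider the $O$-linear map
$$
\varepsilon\colon W^+\otimes O\to\F((q))^{H\setminus0},\qquad\phi\mapsto(h_{\gamma_x}\bmod2)_x .
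$$

If $\varepsilon(\phi)=0$, then $\phi=f+\iota f$ with $f\in V\otimes O$, and the jet of $f$ is anti-invariant. The formula for $\iota\xi_i$ shows that the anti-invariant elements of $O[\xi]/(\xi)^3$ are spanned by the $\xi_i-\iota\xi_i$. Since the jet map is surjective, we can change $f$ by an element $f'-\iota f'$ so that $f\in W\otimes O$. Thus $\ker\varepsilon=(1+\iota)(W\otimes O)$. It remains to find global sections of $W^+(-3)$ whose images under $\varepsilon$ span the target.

Fix $x\in H\setminus0$, and let $\operatorname{supp}x$ be the set of its odd coordinates. Write
$$
B\equiv\sum_{j=1}^r(u_j\otimes v_j+v_j\otimes u_j)\pmod2,\qquad 2r\le n,
$$
where $u_j,v_j\in L^*$ vanish on $H$ modulo $2$. Take $\beta_1,\dots,\beta_{n+2}\in L^*$, each congruent modulo $2$ to a coordinate $z_i$ with $i\in\operatorname{supp}x$, so that all these coordinates occur. Only the classes of these vectors modulo $2L^*$ are prescribed, and there are at most $4n$ of them. By Lemma \ref{short} we can choose them so that
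$$
B':=\sum_j\bigl(u_j^2+v_j^2+(u_j+v_j)^2\bigr)+2\sum_i\beta_i^2\le30\delta nB\le B/2 .
$$
Then $B''=(B-B')/2$ is integral and $B''\ge B/4$. So $B''$ is large, and there is $s\in H^0(Y_R,V_{B''})$ whose reduction does not vanish at $a_x$. Put
$$
\phi_x=s\cdot\iota s\cdot\prod_j\Theta(u_j,v_j)\prod_i\varphi(\beta_i)^2 .
$$
This form has index $B$, is invariant, and vanishes to order at least $2n+4$ along the zero section. Its weight is $4r-2n-4\le-4$. After multiplication by a power of a section of $\cO(1)$ that is nonzero modulo $2$, it is a global section of $W^+(-3)$.

Modulo $2$ no factor of $\phi_x$ vanishes at $a_x$. Indeed, $-a_x=a_x$; further $u_j(a_x)=v_j(a_x)=0$ and $E_4\equiv1$; and $\beta_i(a_x)\ne0$. On the other hand, let $y\in H$ with $\operatorname{supp}y\not\supset\operatorname{supp}x$. Then some $\beta_i(y)$ is even, and $\phi_x$ vanishes at $a_y$. By \eqref{parity} the vectors $\varepsilon(\phi_x)$ form a triangular matrix with nonzero diagonal. This proves \eqref{claim} for $p=2$.

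\smallskip
{\bf 5. Descent to level one.}
By \eqref{claim}, all summands of $W^+$ on $Y_\F$ have degree at least $3$. Hence $H^1(Y_R,W^+(-4))=0$. The cusps are four disjoint $R$-points, so the values of a section of $W^+$ at the cusps can be prescribed. By step 2 there is $\phi\in H^0(Y_R,W^+)$ which has $q^0$-term $P$ at $\infty$ and vanishes at the other three cusps.

Changing the sign of the point of order $N$ is a free involution of $Y_R$ over $\cM_R$. The quotient $Y^+$ is the modular stack of $\pm\Gamma_1(N)$. It is finite and flat of degree $12$ over $\cM_R$, and the sections of $V$ on $Y^+$ are the $\iota$-invariant sections on $Y_R$. Over the Tate curve, $Y^+$ is the disjoint union of one copy of $\operatorname{Spec}R[[q^{1/w}]]$ for each cusp, where $w$ is the width. So the trace of $\phi$ from $Y^+$ to $\cM_R$ is an element of $J^\Z_{0,B}\otimes R$ with $q^0$-term $P$. \qed

\section{Special values of integral Jacobi forms}

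\subsection{The value at $z=0$}
For a weak Jacobi form of weight $0$ the value $\phi(\tau,0)$ is a constant. For an elliptic genus it is the Euler number.

\begin{corollary}
Let $B>0$ be even with $d(B)\ge Cn$, and let $b$ be the greatest common divisor of its entries. Then
$$
\{\phi(\tau,0)\mid\phi\in J^\Z_{0,B}\}=\frac{24}{(24,b)}\,\Z,
$$
and $J^\Z_{0,B}/J^\Z_{0,B}(q)$ is free of rank $\#\bigl((L^*/BL)/\pm1\bigr)-n(n+1)/2$.
\end{corollary}

\begin{proof}
The first assertion was proved at every prime in step 1. The polynomials satisfying (a) and (b) form a free module of rank $\#\bigl((L^*/BL)/\pm1\bigr)$. The polynomials $\zeta^\ell+\zeta^{-\ell}-2$, for the vectors $\ell$ of step 2, show that the $n(n+1)/2$ conditions (c) are independent on it.
\end{proof}

The divisibility of $b\,\phi(\tau,0)$ by $24$ is due to Borcherds \cite[Theorem 11.2]{B}. In rank one it is the congruence for Euler numbers in \cite[Proposition 2.4]{G1}. The corollary shows that it is best possible for every index in our range.

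\subsection{Values at points of order two}
Step 4 used about $n$ linear forms to compensate for the weight of the factors $\Theta$. The next proposition shows that a loss of this order is real. We write $L(t)$ for a lattice $L$ with its form multiplied by $t$. On $(E_8^{\oplus a}\oplus A_1)\otimes\C$ we use variables $(z,w)$, and we put $y=e^{2\pi iw}$.

\begin{proposition}\label{congruence}
Let $t$ be odd and $4a>3t+3$. Let $\phi$ be an integral weak Jacobi form of weight $0$ and index $(E_8^{\oplus a}\oplus A_1)(t)$. Then the coefficient $c$ of $q^0\zeta^0y^t$ in $\phi$ is even.
\end{proposition}

\begin{proof}
Multiplication by an integral octonion of norm $t$ embeds $E_8(t)$ in $E_8$. So $K=E_8^{\oplus a}(t)$ has odd index in an even unimodular lattice $U$. Take the theta decomposition in $z$,
$$
\phi=\sum_{\gamma\in K^*/K}h_\gamma(\tau,w)\sum_{\ell\in\gamma}q^{(\ell,\ell)/2}\zeta^\ell,
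$$
and put
$$
h=\sum_{\gamma\in U/K}h_\gamma=\sum_{m,l}b(m,l)q^my^l .
$$
The characteristic function of $U/K$ is invariant under the Weil representation. Hence $h$ is a weakly holomorphic Jacobi form of weight $-4a$ and index $t$ in the sense of \cite{EZ}, with integral coefficients.

We have $h_{-\gamma}(\tau,w)=h_\gamma(\tau,-w)$. By the elliptic law in $w$, the coefficients of $y^t$ and $y^{-t}$ in $h_\gamma$ are equal. So $h_\gamma$ and $h_{-\gamma}$ have the same coefficient of $y^t$. Since $U/K$ has odd order, $b(m,t)$ is congruent modulo $2$ to the coefficient of $q^m\zeta^0y^t$ in $\phi$. In particular $b(m,t)$ is even for $m<0$, and $b(0,t)\equiv c$.

In $h(\tau,\tau/2)=\sum b(m,l)q^{m+l/2}$ the terms with indices $(m,l)$ and $(m+l+t,-l-2t)$ are equal. Only $l=-t$ contributes modulo $2$, so
$$
h(\tau,\tau/2)\equiv q^{-t/2}\bigl(c+O(q)\bigr)\pmod2 .
$$
The function $\psi(w)=h(\tau,w)/\varphi(\tau,w)^{2t}$ is elliptic in $w$ and has weight $2t-4a$. The product in Example \ref{basic} gives
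$$
\varphi(\tau,\tfrac\tau2)^2\in q^{-1/2}\bigl(1+q^{1/2}\Z[[q^{1/2}]]\bigr),\qquad
\varphi(\tau,\tfrac12)^2\in-4\bigl(1+q\Z[[q]]\bigr).
$$
Put $s=\lceil(t+1)/4\rceil$, and let $\vartheta_{00},\vartheta_{01},\vartheta_{10}$ be the even theta constants. The group $SL_2(\Z)$ permutes their eighth powers in the same way as the points of order two. Therefore
$$
f=\tfrac12\Bigl(\vartheta_{10}^{8s}\,\psi(\tfrac12)+\vartheta_{01}^{8s}\,\psi(\tfrac\tau2)+\vartheta_{00}^{8s}\,\psi(\tfrac{\tau+1}2)\Bigr)
$$
is a weakly holomorphic modular form of level one. Its weight is $-k=4s+2t-4a\le3t+3-4a<0$.

The coefficients of $\vartheta_{10}^8$ are divisible by $2^8$, and $8s-2t-1\ge1$. So the first summand contributes even integers to $f$. The other two are exchanged by $q^{1/2}\mapsto-q^{1/2}$. Together they contribute the part of $\vartheta_{01}^{8s}\psi(\tau/2)$ with integral exponents. Since $\vartheta_{01}\equiv1\pmod2$, the form $f$ has integral coefficients and $f\equiv c+O(q)\pmod2$.

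Now $f^{12}\Delta^k$ belongs to $\Z[j]$ and is congruent to $c^{12}q^k+O(q^{k+1})$. A nonzero polynomial in $j$ over $\F_2$ cannot vanish at $q=0$. Hence $c$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Put $a=\lfloor(n-1)/8\rfloor$ and let $B$ be the form of $E_8^{\oplus a}\oplus A_1^{\oplus(n-8a)}$. If $t<(n-14)/6$, then $4a>3t+3$. Let $y$ be the variable of the first summand $A_1$. For $t\ge3$ the polynomial $(y^{1/2}-y^{-1/2})^{2t}$ belongs to $\Adm(tB)$: it satisfies (a) and (b), and both sides of (c) vanish. Suppose that it is the $q^0$-term of an integral form and that $t$ is odd. Setting the variables of the other summands $A_1$ equal to zero, we contradict Proposition \ref{congruence}.
\end{proof}

\begin{remark}
At an odd prime the proof of part 1 uses only that $B$ is large, and that $B/3$ is large when it is integral. For a primitive even sublattice of the standard lattice $\Z^\kappa$ these conditions hold in index $tB$ for all $t\ge19$. For $E_8^{\oplus a}\oplus A_1^{\oplus a'}$ they hold for all $t\ge72$, because the simple roots of $E_8$ satisfy $\sum\ell_i^2<4B$. In these cases \eqref{iso} is true over $\Z[\frac12]$ whatever the rank. So for $t\ge72$ the obstruction found in part 3 is a finite $2$-group. We do not know whether a bound independent of the rank exists over $\Z[\frac12]$ for all lattices.
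\end{remark}

\end{document}
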